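\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\def\rf#1{(\ref{#1})}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\d{{\rm d}}

\title{The sharp rate of shrinking of the analyticity strip\\
for space-periodic solutions\\ to the regularised long-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the width of the strip of spatial analyticity of solutions to the
driven-damped regularised long-wave equation (RLWE). For any analytic initial
condition and any bounded analytic forcing, the width is at least of order
$1/t$. We prove that this rate is exact: if the slope of an odd forcing exceeds
an explicit threshold, then every odd space-periodic solution has a complex
singularity at a distance of order $1/t$ from the real axis, and its energy grows
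linearly in time. For a sinusoidal forcing the threshold cannot be lowered.
The strip also shrinks, faster than $t^{-1/2}$, for odd periodic solutions
without damping and forcing. Finally, for the undamped equation on the line
without the linear transport term, we show that the lower bounds $t^{-2/3}$
(no forcing) and $t^{-4/3}$ (bounded forcing) have optimal exponents.
\end{abstract}

\section{Introduction}

The regularised long-wave equation (RLWE), or Benjamin--Bona--Mahony (BBM)
equation, was proposed by Peregrine \cite{Pere} and Benjamin et al.~\cite{BBM}
to describe weakly nonlinear long waves travelling in one direction in a
dispersive medium. He \& Salat \cite{HeSa} added a linear damping and an external
force in order to model drift waves in a plasma. The resulting equation,
\begin{equation}
{\partial\over\partial t}(\varphi-a\varphi'')+b\varphi'+c\varphi\varphi'
+d\varphi+e(x,t)=0,
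\label{rlwe}\end{equation}
has been used in numerical studies of spatiotemporal chaos (see, e.g.,
\cite{RemChi}). Here the prime stands for $\partial/\partial x$, and the
coefficients are real constants with $a>0$ and $c\ne0$. An analytic solution
extends holomorphically to a strip around the real axis. The width $\rho(t)$
of this strip is the rate of exponential decay of the Fourier spectrum, and so it
controls the number of harmonics needed to resolve the solution \cite{SSF}.

Several lower bounds for $\rho(t)$ are known. For the BBM equation ($d=0$, $e=0$),
Bona \& Gruji\'c \cite{BG} obtained $\rho(t)\ge\kappa/t$ on the line. Himonas \&
Petronilho \cite{HP} proved the same bound in the periodic case and left its
optimality open. Wang \cite{Wang} improved the bound on the line to
$\kappa t^{-2/3}$, and Getachew \cite{Get} obtained this rate for a periodic
fifth-order KdV--BBM equation. For space-periodic solutions to the full equation
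\rf{rlwe} with $d\ge0$, Chertovskih et al.~\cite{CCPRZ} proved
$$\rho(t)\ge\kappa(1+t)^{-2(\sqrt2+1)^2},\qquad2(\sqrt2+1)^2\approx11.66,$$
and asked whether the strip shrinks at all. All these results are one-sided.
We know of no earlier example of a solution to \rf{rlwe} for which $\rho(t)\to0$,
and hence of no earlier result on the optimality of any such bound.

The aim of this paper is to find the exact rate for the driven-damped RLWE.
In section \ref{lower} we bound the width from below in terms of the energy;
for $d>0$ this gives $\rho(t)\ge\kappa/(1+t)$ for all solutions. In section
\ref{sing} we bound it from above, for solutions with an odd symmetry,
by locating a singularity on the imaginary axis. The main result is proved in
section \ref{sharp}: for any $a>0$, $b$, $c\ne0$ and $d>0$, a steady sinusoidal
forcing with a suitable mean and a sufficiently large amplitude makes all
symmetric solutions satisfy
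$$\kappa/t\le\rho(t)\le C/t$$
at large times. Thus the exponent $11.66$ can be replaced by 1, and by no smaller
number. We also find the exact threshold amplitude. In section \ref{free} we show
that the strip shrinks even for the periodic BBM equation. In section \ref{line}
we prove that, on the line and for $b=0$, all three algebraic exponents of section
\ref{lower}, including Wang's exponent $2/3$, are optimal.

Some of the ingredients have precedents. The lower bound adapts to \rf{rlwe} the
almost conservation law of order $3/2$ due to Wang \cite{Wang}, which we derive
by a shorter argument. Following the slope of an odd solution at the origin is
a classical way of proving wave breaking for the Camassa--Holm equation
\cite{CE}, and we estimate this slope by the method of test functions \cite{MP}.
Singularities of odd solutions on the imaginary axis are familiar from the Burgers
equation \cite{BF}. Stationary shocks of the BBM equation were investigated
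asymptotically and numerically in \cite{EHS,CEHS}. The main new step is
to treat the RLWE on the imaginary axis as an ordinary differential equation
in the space variable, and to show that its solution blows up.

\section{A lower bound for the width of the analyticity strip}\label{lower}

In sections \ref{lower} and \ref{sing} the variable $x$ ranges either over the
circle $\T^1=\R/2\pi{\mathbb Z}$ or over the line $\R^1$. We write $\|\cdot\|$ for
the norm in $L_2$, and set $D=-\i\,\partial/\partial x$ and
$$\|\phi\|_E^2=\|\phi\|^2+a\|\phi'\|^2,\qquad
\|\phi\|_{G_\sigma}=\|\e^{\sigma|D|}\phi\|_E.$$
The Gevrey space $G_\sigma$ consists of real functions for which the last norm
is finite; $G_0$ is the Sobolev space $H^1$. A function $\phi\in G_\sigma$ is
holomorphic for $|{\rm Im}\,z|<\sigma$, where it satisfies
$|\phi(z)|\le C\|\phi\|_{G_\sigma}$. The width of the analyticity strip is
$$\rho(t)=\sup\{\sigma:\ \varphi(\cdot,t)\in G_\sigma\}.$$
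On the circle, this is the distance from the real axis to the nearest singularity.

We assume throughout that, for some $\beta>0$, the initial condition $\varphi_0$
belongs to $G_\beta$ and the forcing is a bounded continuous function of $t\ge0$
with values in $G_\beta$. (The hypotheses of Theorem~2 in \cite{CCPRZ} imply this
for a sufficiently small $\beta$.) The letters $C$ and $\kappa$, with or without
indices, denote positive constants. They may depend on the coefficients and on
the data, but not on $t$, $T$ or $\sigma$.

In terms of the operator $K=(1+aD^2)^{-1}$, the RLWE reads
$$\dot\varphi=-K\left((b\varphi+c\varphi^2/2)'+d\varphi+e\right).$$
Since $G_\sigma$ is an algebra on which $K$ and $KD$ are bounded, this is an
ordinary differential equation in $G_\sigma$ for each $0\le\sigma\le\beta$,
whose r.h.s.~is Lipschitz on bounded sets. It has a unique solution, which
persists while its norm stays bounded. The solutions for different $\sigma$
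coincide by uniqueness in $G_0$. Multiplying \rf{rlwe} by $\varphi$, we obtain
the energy balance
\begin{equation}
{1\over2}\,{\d\over\d t}\|\varphi\|_E^2=-d\|\varphi\|^2-\int e\varphi\,\d x,
\label{ener}\end{equation}
so the solution in $G_0$ is global. We denote
$$N(T)=1+\max_{0\le t\le T}\|\varphi(\cdot,t)\|_E.$$

\medskip
{\it Theorem 1.} There exist constants $\kappa$ and $C$ such that, for any $T\ge0$,
\begin{equation}
\max_{0\le t\le T}\|\varphi(\cdot,t)\|_{G_\sigma}\le CN(T)\qquad\mbox{for}\quad
\sigma=\kappa\,\bigl((1+T)N(T)\bigr)^{-2/3}.
\label{gev}\end{equation}
Consequently, with a suitable $\kappa$,
\begin{equation}
\rho(t)\ge\kappa\cdot\left\{\begin{array}{ll}
(1+t)^{-1},&d>0;\\[1mm]
(1+t)^{-4/3},&d=0;\\[1mm]
(1+t)^{-2/3},&d\ge0,\ e=0;\\[1mm]
(1+t)^{-2/3}\,\e^{-2|d|t/3},\quad&d<0.
\end{array}\right.
\label{rates}\end{equation}

{\it Proof}.

$i.$ Let $0<\sigma\le\beta$. While the solution belongs to $G_\sigma$, we split
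it on the boundary of the strip into the real and imaginary parts:
$$\varphi(x+\i\sigma,t)=p+\i q,\qquad p=\cosh(\sigma D)\varphi,\quad
q=\i\sinh(\sigma D)\varphi.$$
The imaginary part of \rf{rlwe} is
$$\dot q-a\dot q''+bq'+c(pq)'+dq+r=0,\qquad r=\i\sinh(\sigma D)e.$$
Multiplication by $q$ yields
\begin{equation}
{1\over2}\,{\d\over\d t}\|q\|_E^2=-{c\over2}\int p'q^2\,\d x-d\|q\|^2-\int rq\,\d x.
\label{qen}\end{equation}
The inequalities $\cosh\xi\le1+|\sinh\xi|$ and $|\sinh\xi|\le|\xi|\cosh\xi$ imply
\begin{equation}
\|p'\|\le\|\varphi'\|+\|q'\|,\qquad\|q\|\le\sigma\|p'\|,\qquad\|r\|\le C\sigma.
\label{pq}\end{equation}
Any function in $H^1(\R^1)$, and any zero-mean function in $H^1(\T^1)$, satisfies
\begin{equation}
\max|\phi|^2\le2\|\phi\|\,\|\phi'\|.
\label{agm}\end{equation}
This applies to $q$, whereby
\begin{equation}
\left|\int p'q^2\,\d x\right|\le\sqrt2\,\|p'\|\,\|q\|^{3/2}\,\|q'\|^{1/2}.
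\label{cub}\end{equation}

$ii.$ Fix $T$ and set $R=R_0N(T)$, where $R_0=1+2\|\varphi_0\|_{G_\beta}$.
Then $R\ge1$, and $\|q\|_E\le R/2$ at $t=0$. As long as $t\le T$ and
$\|q\|_E\le R$, we have $\|p'\|\le CR$ and $\|q\|\le C\sigma R$ by \rf{pq}.
Hence \rf{qen} and \rf{cub} give
$${\d\over\d t}\|q\|_E^2\le C\left(\sigma^{3/2}R^3+\sigma^2R^2+\sigma^2R\right)
\le C_1\sigma^{3/2}R^3.$$
Choose $\kappa\le\beta$ such that $C_1R_0\kappa^{3/2}\le1/2$, and take $\sigma$
from \rf{gev}. The r.h.s.~is then at most $R^2/(2(1+T))$, and so
$\|q\|^2_E\le3R^2/4$. Therefore $\|q\|_E$ cannot reach the value $R$ for $t\le T$.
Since $\e^{|\xi|}\le1+2|\sinh\xi|$,
$$\|\varphi\|_{G_\sigma}\le\|\varphi\|_E+2\|q\|_E\le3R.$$
Thus the solution stays in $G_\sigma$ up to time $T$, and \rf{gev} holds.

$iii.$ For $d>0$ the r.h.s.~of \rf{ener} does not exceed $\|e\|^2/(4d)$, so
$N(T)\le C(1+T)^{1/2}$. In the other three cases, \rf{ener} shows that $N(T)$ is
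at most $C(1+T)$, $C$ and $C\e^{|d|T}$, respectively. Substituting these bounds
into \rf{gev}, we obtain \rf{rates}. Q.E.D.

\medskip
By \rf{gev}, the derivatives of the solution of any order $k\ge1$ satisfy
\begin{equation}
\|D^k\varphi(\cdot,T)\|\le C_kN(T)\bigl((1+T)N(T)\bigr)^{2(k-1)/3}.
\label{der}\end{equation}

\section{Complex singularities of symmetric solutions}\label{sing}

In the variables $u=b+c\varphi$ and $f=bd-ce$, the RLWE takes the form
\begin{equation}
{\partial\over\partial t}(u-au'')+uu'+du=f.
\label{ueq}\end{equation}
We call a solution {\it symmetric} if the initial condition $u_0=b+c\varphi_0$ and
the forcing $f$ are odd in $x$. (On the line this requires $b=0$.) Equation
\rf{ueq} is then invariant under the transformation $u(x,t)\to-u(-x,t)$, and by
uniqueness $u$ is odd at all times. The steepness of its profile at the origin,
$$g(t)=-u'(0,t),$$
turns out to bound the width of the strip from above.

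\medskip
{\it Theorem 2.} For any symmetric solution there exists a constant $\gamma_0>0$
with the following property. If $T\ge1$ and
$\gamma\equiv\min_{T/2\le t\le T}g(t)\ge\gamma_0$, then for some
$$0<y_*\le Y\equiv64\sqrt{a\over\gamma T}$$
the function $u(\cdot,T)$ has an unbounded analytic continuation along the segment
$\{\i y:\ 0\le y<y_*\}$. In particular, $\rho(T)\le Y$.

\medskip
{\it Proof}.

$i.$ We restrict the equation to the imaginary axis. By Theorem 1,
$z\mapsto u(z,\cdot)$ is a holomorphic function with values in $C[0,T]$ in some
strip around the real axis. Set
$$v(y,t)=\i u(\i y,t),\qquad v_0(y)=\i u_0(\i y),\qquad h(y,t)=\i f(\i y,t).$$
By the symmetry, these functions are odd in $y$ and real for real $y$. The first
of them is so far defined for small $|y|$, and the other two are analytic for
$|y|<\beta$. Integrating \rf{ueq} in time and letting $x=\i y$, we find
\begin{equation}
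av_{yy}+v=a(v_0)_{yy}+v_0+\int_0^t(vv_y-dv+h)\,\d\tau,\qquad
v|_{y=0}=0,\quad v_y|_{y=0}=g.
\label{ode}\end{equation}

We regard \rf{ode} as a Cauchy problem for a second-order ordinary differential
equation in $y$, whose unknown takes values in the Banach algebra $C[0,T]$.
The r.h.s.~is a continuous polynomial in $v$ and $v_y$, with coefficients analytic
in $y$. The standard theory of such equations \cite[chapter X]{Dieu} provides
a unique real solution on a maximal subinterval $[0,y_*)$ of $[0,\beta)$.
It is analytic in $y$, and if $y_*<\beta$, then $v$ or $v_y$ is unbounded on
$[0,y_*)\times[0,T]$. From now on, $v$ denotes this solution. It coincides with
$\i u(\i y,t)$ for small $y$, and $v(y,0)=v_0(y)$.

$ii.$ We convert \rf{ode} into an integral inequality. Let
$s(y)=\sqrt a\,\sin(y/\sqrt a)$, and let $0\le t_1\le t_2\le T$. We subtract
equations \rf{ode} taken at these two times and apply variation of constants.
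Integrating the term $vv_y$ by parts, we obtain
\begin{align}
v(y,t_2)-v(y,t_1)={}&\bigl(g(t_2)-g(t_1)\bigr)s(y)\nonumber\\
&+{1\over a}\int_{t_1}^{t_2}\!\!\int_0^y\left({1\over2}\cos{y-\eta\over\sqrt a}\;v^2
+s(y-\eta)(h-dv)\right)\d\eta\,\d\tau,
\label{inteq}\end{align}
where $v$ and $h$ in the integrand are evaluated at $(\eta,\tau)$.

Suppose $0\le y\le y_0\equiv\min(\sqrt a,\beta/2)$. Then the cosine exceeds $1/2$,
and $y/2\le s(y)\le y$. By Cauchy's estimates, $|h(y,t)|\le Cy$ for all $t\ge0$.
Since $|d|\,y\,|v|\le v^2/8+2d^2y^2$, the integrand in \rf{inteq} is at least
$v^2/8-Cy^2$. Hence, for $y\le y_0$ and $y<y_*$,
\begin{equation}
v(y,t_2)-v(y,t_1)\ge\bigl(g(t_2)-g(t_1)\bigr)s(y)-Cy^3(t_2-t_1)
+{1\over8a}\int_{t_1}^{t_2}\!\!\int_0^yv^2\,\d\eta\,\d\tau.
\label{mono}\end{equation}
The odd functions $v_0(y)$ and $g(0)s(y)$ have the same derivative at the origin,
and so they differ by at most $Cy^3$. Taking $t_1=0$ in \rf{mono}, we arrive at
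\begin{equation}
v(y,t)\ge g(t)s(y)-C_2y^3(1+t)+{1\over8a}\int_0^t\!\!\int_0^yv^2\,\d\eta\,\d\tau,
\label{key}\end{equation}
where $C_2$ is independent of $T$.

$iii.$ We show that $y_*\le Y$. For $T\ge1$ we have $Y^2(1+T)\le2^{13}a/\gamma$.
We can therefore fix $\gamma_0$, independently of $T$, so large that
$\gamma\ge\gamma_0$ implies
$$Y\le y_0\qquad\mbox{and}\qquad C_2Y^2(1+T)\le\gamma/4.$$
Suppose $y_*>Y$. For $Y/2\le y\le Y$ and $T/2\le t\le T$, \rf{key} yields
$$v(y,t)\ge{\gamma Y\over8}
+{1\over8a}\int_{T/2}^t\int_{Y/2}^yv^2\,\d\eta\,\d\tau.$$
The rescaled function
$$\Theta(\xi,\zeta)={YT\over32a}\;v\!\left({Y(1+\xi)\over2},\,{T(1+\zeta)\over2}\right)$$
is continuous on the closed unit square. Since $\gamma Y^2T/(256a)=16$, it satisfies
$$\Theta(\xi,\zeta)\ge16+\int_0^\zeta\!\!\int_0^\xi\Theta^2.$$
Let $m_k$ be the minimum of $\Theta$ over the square $[1-2^{-k},1]^2$; thus
$m_0\ge16$. For a point in $[1-2^{-k-1},1]^2$, the domain of integration contains
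the square $[1-2^{-k},1-2^{-k-1}]^2$. Hence $m_{k+1}\ge4^{-k-1}m_k^2$, and by
induction $m_k\ge4^{k+2}$ for all $k$. This is impossible, because
$m_k\le\Theta(1,1)$.

$iv.$ We have shown that the solution to \rf{ode} blows up at $y_*\le Y<\beta$.
It remains to exclude the possibility that it does so only at times earlier
than $T$. Suppose $v(\cdot,T)$ is bounded on $[0,y_*)$. Inequality \rf{mono} for
$t_1=t$ and $t_2=T$ then bounds $v$ from above on $[0,y_*)\times[0,T]$, while
\rf{key} bounds it from below. Differentiating \rf{inteq} in $y$ for $t_1=0$,
we express $v_y$ in terms of $g$, the data and integrals of bounded functions.
Thus $v_y$ is bounded as well, contrary to the maximality of $y_*$.

Consequently, $v(\cdot,T)$ is an unbounded analytic continuation of $\i u(\i y,T)$
to $[0,y_*)$. If $\rho(T)>y_*$, the two functions would coincide on this interval
and would be bounded there. Hence $\rho(T)\le y_*$. Q.E.D.

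\medskip
To apply Theorem 2, we need to estimate $g$. Two identities serve this purpose.
Let $w(x)$ be a smooth function on $[0,L]$ such that $w(L)=0$. We multiply
\rf{ueq} by $w$, integrate by parts and use $u(0,t)=0$:
\begin{equation}
{\d\over\d t}\left(aw(0)g-\int_0^L(wu+aw'u')\,\d x\right)
=\int_0^L\left(-{1\over2}\,w'u^2+dwu-wf\right)\d x.
\label{test}\end{equation}
The second identity concerns periodic solutions for $d=0$. Since $aD^2K=1-K$,
\rf{ueq} implies
\begin{equation}
a\dot u'={u^2\over2}-P+a(Kf)',\qquad P=K(u^2/2).
\label{slope}\end{equation}
On the circle, $K$ is the convolution with the kernel
$\cosh((\pi-|x|)/\sqrt a)\,/\,(2\sqrt a\sinh(\pi/\sqrt a))$, $|x|\le\pi$, which is
continuous and positive. Thus, for some positive constants $A_0$ and $A_1$,
\begin{equation}
A_0\|u\|^2\le P(x,t)\le A_1\|u\|^2.
\label{Pb}\end{equation}

\section{The sharp rate for space-periodic solutions}\label{sharp}

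In this section and the next one, all solutions are $2\pi$-periodic.

\medskip
{\it Theorem 3.} Suppose $d\ge0$ and
\begin{equation}
\liminf_{T\to\infty}\,{1\over T}\int_0^Tc\,e'(0,t)\,\d t>{d^2\over4}.
\label{thr}\end{equation}
Then any symmetric solution satisfies, for all sufficiently large $t$,
\begin{equation}
{\kappa\over t}\le\rho(t)\le{C\over t}
\label{main}\end{equation}
and, for each integer $k\ge1$,
\begin{equation}
\kappa_k\,t^{k-1/2}\le\|D^k\varphi(\cdot,t)\|\le C_k\,t^{k-1/2}.
\label{sob}\end{equation}

{\it Proof}.

$i.$ We first check that
\begin{equation}
N(T)\le CT^{1/2}\qquad\mbox{for~}T\ge1.
\label{Nb}\end{equation}
For $d>0$ this was shown in the proof of Theorem 1. For $d=0$, we integrate
\rf{slope} in time at $x=0$ and use \rf{Pb}:
$$\int_0^T\|u\|^2\,\d t\le C\bigl(T+|g(T)|\bigr).$$
The energy balance for \rf{ueq} gives $\d\|u\|_E^2/\d t\le C\|u\|$, and by the
Cauchy--Schwarz inequality
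$$N(T)^4\le C\left(1+\int_0^T\|u\|\,\d t\right)^{\!2}\le CT\bigl(T+|g(T)|\bigr).$$
On the other hand, \rf{agm} and \rf{der} imply
$g(T)^2\le2\|u'\|\,\|u''\|\le CT^{2/3}N(T)^{8/3}$. Therefore
$$|g(T)|^3\le CTN(T)^4\le CT^2\bigl(T+|g(T)|\bigr).$$
It follows that $|g(T)|\le CT$, whence \rf{Nb}. By \rf{gev} and \rf{der},
this proves the lower bound in \rf{main} and the upper bounds in \rf{sob}.

$ii.$ We show that $g$ grows at least linearly. Choose a number $F$ strictly between
the two sides of \rf{thr}. We have $f'(0,t)=-ce'(0,t)$ and, since $f$ is odd,
$|f(x,t)-xf'(0,t)|\le C|x|^3$ uniformly in $t$. Hence there exists $0<L\le\pi$
such that, for all large $t$,
$$-\int_0^tf(x,\tau)\,\d\tau\ge Fxt\qquad\mbox{for~}0\le x\le L.$$
We use in \rf{test} the non-negative decreasing function
$$w(x)=(x+\varepsilon)^{-2}-(L+\varepsilon)^{-2},\qquad\varepsilon>0.$$
Completing the square, we find
$$-{1\over2}\,w'u^2+dwu\ge-{d^2w^2\over2|w'|}\ge-{d^2\over4(x+\varepsilon)}.$$
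Furthermore,
$$\int_0^Lxw\,\d x=\ln\left(1+{L\over\varepsilon}\right)-{L\over L+\varepsilon}
-{L^2\over2(L+\varepsilon)^2}\ge\ln\left(1+{L\over\varepsilon}\right)-{3\over2}.$$
Integration of \rf{test} in time now yields, for large $t$,
$$aw(0)g(t)\ge\left[\left(F-{d^2\over4}\right)\ln\left(1+{L\over\varepsilon}\right)
-{3F\over2}\right]t-C_\varepsilon N(t).$$
We fix $\varepsilon$ so small that the expression in square brackets is positive.
By \rf{Nb}, $g(t)\ge\kappa t$ for all large $t$. Theorem 2 then applies for all
large $T$ with $\gamma\ge\kappa T/2$, and it gives $\rho(T)\le C/T$.

$iii.$ Let $\Lambda_k=\|D^ku\|$. By \rf{agm},
$2\Lambda_1\Lambda_2\ge g^2\ge\kappa^2t^2$. Together with the upper bounds
in \rf{sob}, this proves the lower bounds for $k=1$ and $k=2$. Those for larger
$k$ follow by induction from the inequality
$\Lambda_{k+1}\ge\Lambda_k^2/\Lambda_{k-1}$. Q.E.D.

\medskip
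The simplest example is provided by the steady forcing
\begin{equation}
e(x)={bd+F\sin x\over c},
\label{sine}\end{equation}
for which \rf{thr} reduces to $F>d^2/4$. One can take the constant initial
condition $\varphi_0=-b/c$. Thus, whatever the coefficients, the first bound in
\rf{rates} is attained by a solution with entire data. By \rf{sob}, the energy
$\|\varphi\|_E^2$ of this solution grows linearly. In particular, for this forcing
the damped RLWE has neither a bounded absorbing set nor a global attractor
in $H^1(\T^1)$, in contrast to the equation damped by the Laplacian \cite{WaYa}.

We show next that the constant $d^2/4$ cannot be lowered.

\medskip
{\it Theorem 4.} Suppose $d>0$ and the forcing is \rf{sine} with $0<F\le d^2/4$.
Then any solution, symmetric or not, has a bounded energy, and
$\rho(t)\ge\kappa(1+t)^{-2/3}$.

\medskip
{\it Proof}.

$i.$ We construct a Lipschitz steady solution to \rf{ueq} for $f=-F\sin x$.
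By Peano's theorem, the problem
$$W'={\cal H}(x,W)\equiv d\sqrt{2\max(W,0)}-F\sin x,\qquad W(\pi)=0$$
has a solution on $[0,\pi]$, since $\cal H$ is continuous and grows sublinearly
in $W$. Let $\lambda$ be the positive root of $\lambda^2+d\lambda=F$, and set
$$W_-={\lambda^2\over2}\sin^2x,\qquad W_+={d^2\over2}\sin^2{x\over2}.$$
On $[0,\pi]$ these functions satisfy
\begin{align*}
W_-'-{\cal H}(x,W_-)&=\lambda^2(1+\cos x)\sin x\ge0,\\
W_+'-{\cal H}(x,W_+)&=\left(F+{d^2\over4}\right)\sin x-d^2\sin{x\over2}
\le d^2\left(\cos{x\over2}-1\right)\sin{x\over2}\le0.
\end{align*}
Since $\cal H$ is non-decreasing in $W$, the difference $W-W_+$ is non-decreasing
wherever it is positive. It is negative at $x=\pi$, and hence it is nowhere
positive. In the same way, $W_--W$ is nowhere positive. Thus $V=\sqrt{2W}$ satisfies
$$\lambda\sin x\le V\le d\sin(x/2).$$
Consequently, $V(0)=V(\pi)=0$, and $V'=d-F\sin x/V$ lies between $-\lambda$ and $d$
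for $0<x<\pi$. Let $U$ be the odd $2\pi$-periodic function equal to $-V$ on
$[0,\pi]$. It is Lipschitz, and almost everywhere
$$UU'+dU=-F\sin x,\qquad U'\ge-d.$$

$ii.$ The difference $\theta=u-U$ belongs to $H^1(\T^1)$ and solves
$\dot\theta=-K((U\theta)'+\theta\theta'+d\theta)$. Hence
$${1\over2}\,{\d\over\d t}\|\theta\|_E^2
=-\int\left(d+{U'\over2}\right)\theta^2\,\d x\le0.$$
Therefore $N(T)$ is bounded, and the assertion follows from \rf{gev}. Q.E.D.

\section{Shrinking of the strip without damping and forcing}\label{free}

The forcing is not necessary for the strip to shrink.

\medskip
{\it Theorem 5.} Suppose $d=0$ and $e=0$. Then any non-constant symmetric
space-periodic solution satisfies
$$\rho(t)\ge\kappa(1+t)^{-2/3}\qquad\mbox{and}\qquad
\lim_{t\to\infty}t^{1/2}\rho(t)=0.$$

{\it Proof}. The lower bound is contained in \rf{rates}. By \rf{slope} and \rf{Pb},
$$a\dot g=P(0,t)\ge A_0\|u\|^2.$$
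In view of Theorem 2, it suffices to show that $g\to\infty$, and thus that the
integral $\int_0^\infty\|u\|^2\,\d t$ diverges.

Suppose it converges, and denote
$$\Pi(t)={A_1\over a}\int_t^\infty\|u\|^2\,\d\tau.$$
By \rf{slope} and \rf{Pb}, $u'(x,t)-\Pi(t)$ is non-decreasing in time for each $x$.
Hence, for $t_1\ge t$,
$$u_0'(x)-\Pi(0)\le u'(x,t)\le u'(x,t_1)+\Pi(t).$$
Let $t_1\to\infty$ along a sequence on which $\|u\|\to0$. Then $u'(\cdot,t_1)\to0$
in the sense of distributions, and in the limit $u'(x,t)\le\Pi(t)$.
Thus $u'$ is uniformly bounded. Since it has a zero mean, its norm in $L_1$ is twice
the integral of its positive part, and so it does not exceed $4\pi\Pi(t)$.
It follows that $\|u'\|^2\le C\,\Pi(t)\to0$. As $u$ is odd, $\|u\|_E\to0$ by the
Poincar\'e inequality. This contradicts the conservation of $\|u\|_E\ne0$. Q.E.D.

\medskip
Theorem 5 applies, for instance, to $\varphi_0=-b/c+\epsilon\sin x$ for any
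$\epsilon\ne0$, however small. It also shows that the periodic BBM equation admits
no general lower bound of the form $\rho(t)\ge\kappa t^{-1/2}$.

\section{Optimal exponents on the line}\label{line}

In this section $x\in\R^1$ and $b=0$. For $1/2<\alpha<1$, let
$$\psi(x)=x(1+x^2)^{-(1+\alpha)/2}.$$
This function is holomorphic for $|{\rm Im}\,z|<1$. In any narrower strip, $\psi$
and $\psi'$ decay at least as fast as $|z|^{-\alpha}$, so $\psi\in G_\beta$ for
$\beta<1$ by the Paley--Wiener theorem.

\medskip
{\it Theorem 6.} The following bounds hold for all sufficiently large $t$.

1) If $d=0$, $e=0$ and $\varphi_0=-\psi/c$, then $\rho(t)\le Ct^{-1/(1+\alpha)}$.

2) If $d=0$, $e=\psi/c$ and $\varphi_0=0$, then $\rho(t)\le Ct^{-2/(1+\alpha)}$.

3) If $d>0$, $e=F\psi/c$ with $F>d^2/4$, and $\varphi_0=0$, then $\rho(t)\le C/t$.

\noindent
Since $\alpha$ can be arbitrarily close to $1/2$, none of the exponents $2/3$, $4/3$
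and 1 in \rf{rates} can be decreased.

\medskip
{\it Proof}. All three solutions are symmetric. Step $ii$ in the proof of Theorem 3
uses only \rf{thr}, \rf{Nb} and the equation near the origin, and so it proves 3).
We treat the other two cases together, denoting the number of the case by $j=1,2$.

$i.$ Identity \rf{test} remains valid on the half-line $x>0$ for $w=\e^{-x/L}$,
where $L>0$ is now a free parameter. We denote
$$M(t)=-\int_0^\infty wu\,\d x,\qquad\nu=1-{a\over L^2},\qquad
Z(t)=a\bigl(g(t)-g(0)\bigr)+\nu M(t).$$
Integration by parts shows that $\int_0^\infty(wu+aw'u')\,\d x=-\nu M$. By the
Cauchy--Schwarz inequality, $M^2\le L\int_0^\infty wu^2\,\d x$. Hence
\begin{equation}
\dot Z\ge{M^2\over2L^2}-\int_0^\infty wf\,\d x.
\label{Zeq}\end{equation}
In both cases $f\le0$ for $x>0$, and therefore $Z$ is non-decreasing. The choice
$L=\sqrt a$, for which $\nu=0$, shows that $g$ is non-decreasing as well.

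$ii.$ Let $L\ge\max(1,2\sqrt a)$, so that $3/4\le\nu\le1$. We claim that
\begin{equation}
Z(T/2)\le\max\left(2\Gamma,\,{16L^2\over T}\right),\qquad\mbox{where}\quad
\Gamma=a\bigl(g(T)-g(0)\bigr)\ge0.
\label{Zup}\end{equation}
Indeed, suppose $Z(T/2)>2\Gamma$. On the interval $[T/2,T]$ we then have
$\nu M\ge Z-\Gamma\ge Z/2>0$, and so \rf{Zeq} implies $\dot Z\ge Z^2/(8L^2)$.
Integrating this inequality, we obtain $1/Z(T/2)\ge T/(16L^2)$.

$iii.$ Since $\psi(x)\ge L^{-\alpha}/4$ for $L\le x\le2L$,
$$J\equiv\int_0^\infty w\psi\,\d x\ge\mu L^{1-\alpha},\qquad\mu={1\over4\e^2}.$$
For $j=1$ we have $Z(0)=\nu J$. For $j=2$ we have $Z(0)=0$ and, by \rf{Zeq},
$\dot Z\ge J$. In either case,
$$Z(T/2)\ge\mu L^{1-\alpha}\,T^{j-1}/2.$$
For large $T$, we define $L$ by $L^{1+\alpha}=\mu T^j/64$. Then
$16L^2/T=\mu L^{1-\alpha}\,T^{j-1}/4$ is less than $Z(T/2)$, and \rf{Zup} yields
$$\Gamma\ge\mu L^{1-\alpha}\,T^{j-1}/4=\kappa\,T^{2j/(1+\alpha)-1}.$$
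The exponent is positive. Thus Theorem 2 applies for all large $T$ with
$\gamma=g(T/2)\ge\kappa_1T^{2j/(1+\alpha)-1}$, and it gives
$\rho(T)\le CT^{-j/(1+\alpha)}$. Q.E.D.

\section{Concluding remarks}

We have determined the fastest possible rate of shrinking of the analyticity strip
for space-periodic solutions to the driven-damped RLWE: it is exactly $1/t$.
This answers the question raised in \cite{CCPRZ} and replaces the exponent
obtained there by the optimal one.

The result has a simple interpretation, which was not used in the proofs.
The dispersive term vanishes on steady states, so these solve the damped and forced
inviscid Burgers equation. At a zero of $f$, a differentiable steady state $U$
vanishing there has a slope satisfying $(U')^2+dU'=f'$. This equation has no real
roots when $f'<-d^2/4$, and a shock is then expected to form. The RLWE cannot
dissipate energy in a shock. The energy accumulates instead at a constant rate
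in the term $a\|\varphi'\|^2$, which suggests a front of thickness $1/t$.

Several problems are left open. For periodic solutions without damping, we have not
found the optimal exponents: they lie between $1/2$ and $2/3$ in the absence of
forcing, and between 1 and $4/3$ for a general bounded forcing. On the line,
Theorem 6 requires $b=0$, and it does not decide whether the bound of \cite{Wang}
is optimal for $b\ne0$. Does $t\rho(t)$ tend to a limit for the forcing \rf{sine}
above the threshold, and what is the exact rate below it? Finally, our upper bounds
rely on the odd symmetry. It would be interesting to know whether the $1/t$ law
survives its breaking, and whether the strip can shrink under the travelling-wave
forcing employed in \cite{HeSa,RemChi}.

\end{document}
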